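\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}
\numberwithin{equation}{section}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lemma}[prop]{\bf Lemma}

\begin{document}

\title[Hermite-Krichever Ansatz and finite-gap potentials]
{Fuchsian equation, Hermite-Krichever Ansatz and the number of finite-gap potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Heun's equation with any number of additional apparent singularities, we show that the parameters of the Hermite-Krichever Ansatz are algebraic, and we compute the degree of the resulting covering.
We then count the even elliptic finite-gap potentials, for which the Ansatz holds at every energy.
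On a generic elliptic curve, the number with prescribed poles at the half-periods and $d$ further pairs of poles is the coefficient of $q^d$ in $\prod_{n\geq1}(1-q^n)^{-6}$.
This decides a conjecture of Treibich: it is true if poles may coalesce, and false for every $d\geq3$ if they may not.
We also answer a question of Chen and Lin on the monodromy of elliptic finite-gap potentials.
\end{abstract}

\maketitle

\section{Introduction}

Hermite solved Lam\'e's equation by an exponential function times a combination of derivatives of one quotient of sigma functions. Since Krichever's work on elliptic solitons \cite{Kri}, such an expression has been called the Hermite-Krichever Ansatz. Takemura \cite{Tak1} established it for Heun's equation with additional apparent singularities. In elliptic form his equation is
\begin{equation}\label{DE}
-f''(x)+v(x)f(x)=Ef(x),
\end{equation}
\begin{align}\label{pot}
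v(x)=&\sum_{i=0}^3l_i(l_i+1)\wp(x+\omega_i)\\
&+\sum_{j=1}^M\Big\{\frac{r_j}{2}\Big(\frac{r_j}{2}+1\Big)(\wp(x-\delta_j)+\wp(x+\delta_j))+\frac{s_j}{\wp(x)-\wp(\delta_j)}\Big\},\nonumber
\end{align}
where $l_i\in\Z_{\geq0}$ and $r_j\in\Z_{>0}$. His main result \cite[Theorem 3.5]{Tak1} says that, if no logarithms occur at $\pm\delta_j$, then some solution has the Hermite-Krichever form with some parameters $\alpha,\kappa$, or else a degenerate form.

Two questions remain. The first is how $\alpha$ and $\kappa$ depend on the equation. For $M=1$, $r_1=1$, the quantities $\wp(\alpha)$, $\wp'(\alpha)/\sqrt{-Q}$ and $\kappa/\sqrt{-Q}$ (with $Q$ as in Eq.(\ref{Q})) are rational in the accessory parameters \cite[Proposition 4.1]{Tak1}. We prove this for all $M$ and $r_j$, show that the degenerate form is needed for only finitely many $(E,s_1,\dots,s_M)$, and find the degree of $\wp(\alpha)$. See Theorem \ref{thm:HK}. The degree was computed for $M=0$ and for $M=1$, $r_1=1$ by Chen, Kuo and Lin \cite{CKL}. Chou, Wang and Wu \cite{CWW} have a degree formula for the larger family of equations that are not required to be even.

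The second question, which is our main concern, is for which potentials the hypothesis of Takemura's theorem holds at every $E$. These are the even elliptic finite-gap potentials. They have the form
\begin{equation}\label{fg}
v(x)=\sum_{i=0}^3l_i(l_i+1)\wp(x+\omega_i)+2\sum_{j=1}^d(\wp(x-\delta_j)+\wp(x+\delta_j)),
\end{equation}
where the $\delta_j$ are not half-periods and may be repeated. If the values $\wp(\delta_j)$ are distinct, the finite-gap condition is the system \cite{Tak2}
\begin{equation}\label{locus}
2\sum_{k\neq j}(\wp'(\delta_j-\delta_k)+\wp'(\delta_j+\delta_k))+\sum_{i=0}^3(l_i+\tfrac12)^2\wp'(\delta_j+\omega_i)=0\quad(1\leq j\leq d).
\end{equation}
On a generic elliptic curve Treibich found $6$ such potentials for $d=1$ and $27$ for $d=2$ \cite{Tre1,Tre2}. He conjectured in \cite{Tre2} that for every $d$ the number does not depend on $l=(l_0,\dots,l_3)$. The count $27$ was extended, with multiplicities, to every elliptic curve in \cite{CWW}. (We believe that an earlier version of \cite{CWW} proposed a formula for general $d$, but we have not been able to compare it with ours.) Set
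\begin{equation}\label{nd}
\sum_{d\geq0}n_dq^d=\prod_{n\geq1}(1-q^n)^{-6}=1+6q+27q^2+98q^3+315q^4+\cdots.
\end{equation}
We prove that, for all $l$ and $d$, there are between $1$ and $n_d$ finite-gap potentials (\ref{fg}), and exactly $n_d$ on all but finitely many elliptic curves. If the poles are required to be distinct, as they are in \cite{Tre2}, the generic number is still $n_d$ for all $l$ outside an algebraic hypersurface, but it is smaller for $l=0$ and $d\geq3$. See Theorem \ref{thm:count}.

To exclude multiplicities we prove that the logarithms $p_1,p_3$ of the monodromy multipliers satisfy $dp_1\wedge dp_3=\frac12d\tau\wedge dE$ in any family of elliptic finite-gap potentials (Theorem \ref{thm:law}). Chen and Lin \cite{CL} proved this for $d=0$ by means of the sixth Painlev\'e equation, and asked about the general case. Our argument is in the style of Whitham theory \cite{Kri2}. To obtain the number $n_d$ we let the coupling constants tend to infinity, so that the poles gather at zeros of Wronskians of Hermite polynomials. This idea is due to Conti and Masoero \cite{CM}, who used it for the monster potentials of quantum KdV theory. For these Wronskians see also \cite{Obl,FV}.

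The plan is as follows. Section \ref{sec:FDE} contains local results on apparent singularities. Section \ref{sec:HK} treats the Ansatz for general $M$ and $r_j$. In section \ref{sec:tau} we vary the period, and in section \ref{sec:FG} we count the potentials. Section \ref{sec:rmk} states what is left open.

\section{Fuchsian differential equation}\label{sec:FDE}

We take $\omega_0=0$, $\omega_1=1/2$, $\omega_3=\tau/2$, $\omega_2=-\omega_1-\omega_3$, and write $X=\C/(\Z+\Z\tau)$, $e_i=\wp(\omega_i)$, $\eta_i=\zeta(\omega_i)$. A statement holds for \emph{generic} $\tau$ if it holds outside finitely many values of $t=(e_3-e_1)/(e_2-e_1)$. For $i=1,3$, $\gamma_i$ is a path from a base point $x_0$ to $x_0+2\omega_i$ that avoids the singularities.

For any potential $v$, products of two solutions of Eq.(\ref{DE}) satisfy
\begin{equation}\label{prod}
K\Xi=E\,\Xi',\qquad K=-\tfrac14\partial^3+v\partial+\tfrac12v'.
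\end{equation}
The operator $K$ is formally skew-adjoint. If $\Xi\neq0$ solves Eq.(\ref{prod}), then
\begin{equation}\label{Q}
Q=\Xi^2(E-v)+\tfrac12\Xi\Xi''-\tfrac14\Xi'^2
\end{equation}
is constant, and for either square root the function
\begin{equation}\label{Lam}
\Lambda=\exp\int w\,dx,\qquad w=\frac{\Xi'}{2\Xi}+\frac{\sqrt{-Q}}{\Xi},
\end{equation}
solves Eq.(\ref{DE}) \cite[Proposition 3.3]{Tak1}. Differentiating $w'+w^2=v-E$ with respect to a parameter, we get
\begin{equation}\label{var}
(\Xi\dot w)'+2\sqrt{-Q}\,\dot w=(\dot v-\dot E)\,\Xi.
\end{equation}
We also use the Gelfand-Dickey polynomials $R_n$. They are polynomials in $v,v',v'',\dots$ with $R_0=1$ and $R_{n+1}'=KR_n$.

Let $v$ have at most a double pole at $a$, and put $y=x-a$. We call $v$ \emph{free} at $a$ if, for every $E$, all solutions of Eq.(\ref{DE}) are meromorphic at $a$. By \cite[Proposition 3.3]{DG}, this holds if and only if
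\begin{equation}\label{DG}
v=\frac{m(m+1)}{y^2}+\sum_{k\geq0}c_ky^k,\qquad m\in\Z_{\geq0},\quad c_1=c_3=\dots=c_{2m-1}=0.
\end{equation}
We call $m$ the index. Freeness passes to limits, because the monodromy along a fixed circle is continuous in $v$. An elliptic function is a finite-gap potential if and only if it is free everywhere \cite{GW}.

If $v$ is free at $a$, let $\T_a(v)$ be the space of meromorphic germs $\phi$ such that $\Res_a\phi f_1f_2=0$ for all $E$ and all solutions $f_1,f_2$. By variation of constants, $\phi\in\T_a(v)$ means that the monodromy of $v+\e\phi$ along a small circle around $a$ is trivial to first order in $\e$, for all $E$. So $\T_a(v)$ contains the derivative of any family of free potentials through $v$. In particular it contains $1$ and $v'$.

\begin{lemma}\label{lem:T}
Let $v$ be free of index $m$ at $a$.\\
(i) Every $R_n$ has a pole of order at most $2m$ at $a$.\\
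(ii) Every $\phi\in\T_a(v)$ has a pole of order at most $2m+1$ and no residue. If $F'=\phi$, then $KF\in\T_a(v)$.
\end{lemma}
\begin{proof}
We have $Ky^b=\chi(b)y^{b-3}+O(y^{b-1})$, where
\[
\chi(b)=-\tfrac14(b+2m)(b-1)(b-2m-2).
\]
Suppose that the principal part of $R_n$ is even and of order at most $2m$. The odd part of $v$ is $O(y^{2m+1})$, and $\chi(1)=\chi(-2m)=0$. Hence the principal part of $KR_n$ is odd and of order at most $2m+1$. Its primitive $R_{n+1}$ is meromorphic, so it has the property assumed for $R_n$. This proves (i).

Let $f_1=y^{-m}+\cdots$ and $f_2=y^{m+1}+\cdots$ be Frobenius solutions, with no term $y^{m+1}$ in $f_1$. Their coefficients are polynomials in $E$. Expand $f_1f_2$ or $f_2^2$ as $\sum_kE^k\Xi_k$, and let $b=1$ or $b=2m+2$ respectively. Then $\Xi_k=\beta_ky^{b+2k}+\cdots$ with $\beta_0=1$, and Eq.(\ref{prod}) gives $\chi(b+2k+2)\beta_{k+1}=(b+2k)\beta_k$. Thus no $\beta_k$ vanishes, and every integer $\geq2m+1$ is the order of some $\Xi_k$. Since $\Res\phi\,\Xi_k=0$, the pole of $\phi$ has order at most $2m+1$.

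By (i), $\sum_nR_nE^{-n}$ is a solution of Eq.(\ref{prod}) in the field $\C((E^{-1}))((y))$. It is therefore a combination of $f_1^2,f_1f_2,f_2^2$ over $\C((E^{-1}))$. Hence $\Res\phi R_n=0$ for all $n$, and in particular $\Res\phi=0$. Finally, for any product $\Xi$ of solutions,
\[
\Res(KF)\Xi=-\Res F\,K\Xi=-E\Res F\Xi'=E\Res\phi\,\Xi=0.\qedhere
\]
\end{proof}

Next we describe freeness in a way that allows poles to collide. Consider pairs $(P,S)$, where $P=\prod_{j=1}^N(y-y_j)$ has distinct roots and $S$ is the polynomial of degree less than $N$ with
\begin{equation}\label{S}
S(y_j)=4\sum_{k\neq j}(y_j-y_k)^{-3}\qquad(1\leq j\leq N).
\end{equation}
Their closure $\mathcal W_N\subset\C^{2N}$ is an irreducible variety of dimension $N$. If $G$ is holomorphic near the roots of a monic polynomial $P$, let $G'\bmod P$ be the remainder of $G'$. By Hermite's contour integral formula it depends holomorphically on $P$ and $G$.

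\begin{lemma}\label{lem:W}
The potential $v=-2(\log P)''+G$ is free at all roots of $P$ if and only if $(P,G'\bmod P)\in\mathcal W_N$.
\end{lemma}
\begin{proof}
For simple roots this is Eq.(\ref{DG}). Suppose that $G'=S+PA$ with $(P,S)\in\mathcal W_N$ and $A$ holomorphic. Take $(P_n,S_n)\to(P,S)$ satisfying Eq.(\ref{S}), and $G_n\to G$ with $G_n'=S_n+P_nA$. The potentials $-2(\log P_n)''+G_n$ are free and tend to $v$, so $v$ is free.

For the converse it suffices to prove the following at each root, which we move to $0$. If $v$ is free of index $m$, then on a punctured disc $v$ is a locally uniform limit of free potentials $v_n$ that have $m(m+1)/2$ poles, all of index one and tending to $0$. The regular parts then converge by the maximum principle, and so do the remainders.

We use induction on $m$, the case $m=0$ being trivial. Let $f=y^{-m}+\cdots$ be a solution at $E=0$. The Darboux transform $\tilde v=v-2(\log f)''$ is free of index $m-1$, and $1/f$ is a solution for $\tilde v$ at $E=0$. Let $\tilde v_n\to\tilde v$ be given by induction. Choose solutions $h_n\to1/f$ for $\tilde v_n$ at $E=0$ that have a simple pole at each pole of $\tilde v_n$. This excludes only finitely many lines of initial data. The potentials $v_n=\tilde v_n-2(\log h_n)''$ are free and tend to $v$. They are regular at the poles of $\tilde v_n$, and have index one at the zeros of $h_n$, which are simple. By the argument principle there are $m+m(m-1)/2$ such zeros, and they tend to $0$.
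\end{proof}

Now let $v=-2(\log P)''+G(y;b,P)$, where $P$ is monic of degree $N$, $b$ runs over a complex manifold $B$, and $G$ is holomorphic in all variables for $y$ near the roots of $P$. Let $Z$ be the set of $(b,P)$ for which $v$ is free at the roots of $P$. We call a point of $Z$ \emph{rigid} if there is no non-zero variation of $P$, with $b$ fixed, along which the derivative of $v$ lies in $\T_a(v)$ for every root $a$.

\begin{prop}\label{prop:Z}
The set $Z$ is analytic, and each of its local components has dimension at least $\dim B$. Near a rigid point, $Z$ is the graph of a holomorphic map $b\mapsto P(b)$ and consists of rigid points.
\end{prop}
\begin{proof}
By Lemma \ref{lem:W}, $Z$ is the preimage of $\mathcal W_N$ under a holomorphic map to $\C^{2N}$. Since $\mathcal W_N$ has pure codimension $N$, the first assertion follows. At a rigid point, fix small circles around the distinct roots. The entries of the monodromy matrices along them, for all $E$, are constant on $Z$. Among these entries there are $N$ whose Jacobian with respect to $P$ is invertible. So $Z$ lies in a graph, and equals it by the dimension bound. The Jacobian stays invertible nearby, which gives rigidity there.
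\end{proof}

The argument is local at the roots. It therefore applies equally to several polynomials on separate copies of the $y$-plane.

\section{The Hermite-Krichever Ansatz and its degree}\label{sec:HK}

Let $v$ be given by Eq.(\ref{pot}) with $M\geq1$. Fix $\tau$, $l_i$, $r_j$ and $\delta_j$, where the $\delta_j$ are not half-periods and the $\wp(\delta_j)$ are distinct. Let $\mathcal C$ be the set of $(E,s_1,\dots,s_M)$ for which no logarithms occur at $\pm\delta_j$.

We recall \cite[Proposition 3.1, Theorem 3.5]{Tak1}. At each point of $\mathcal C$, Eq.(\ref{prod}) has a non-zero even elliptic solution $\Xi$, with poles of order at most $2l_i$ at $\omega_i$ and $r_j$ at $\pm\delta_j$. The function $\Lambda_g=\Lambda\prod_j(\wp(x)-\wp(\delta_j))^{r_j/2}$ is meromorphic, and $\Lambda_g(x+2\omega_i)=e^{p_i}\Lambda_g(x)$ for $i=1,3$. Define $\xi,\alpha,\kappa$ by
\begin{equation}\label{alpha}
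p_i=2\omega_i\xi-2\eta_i\alpha\quad(i=1,3),\qquad\kappa=\xi-\zeta(\alpha).
\end{equation}
By Legendre's relation, $\alpha\in X$ and $\kappa$ do not depend on the choice of the logarithms $p_i$. If $\alpha\neq0$ in $X$, then
\begin{equation}\label{HK}
\Lambda_g=e^{\kappa x}\sum_{i=0}^3\sum_{n=0}^{\tilde l_i-1}b^{(i)}_n\Big(\frac{d}{dx}\Big)^n\Big(\frac{\sigma(x+\omega_i-\alpha)}{\sigma(x+\omega_i)}e^{\zeta(\alpha)x}\Big)
\end{equation}
with constants $b_n^{(i)}$, where $\tilde l_0=l_0+\sum_jr_j$ and $\tilde l_i=l_i$ for $i\neq0$.

\begin{thm}\label{thm:HK}
(i) The set $\mathcal C$ is an algebraic curve without isolated points, and $E:\mathcal C\to\C$ is finite of degree $\prod_j(r_j+1)$.\\
(ii) On each irreducible component the coefficients of $\Xi$ can be chosen rational. Then $Q\not\equiv0$, the functions $\wp(\alpha)$, $\wp'(\alpha)/\sqrt{-Q}$ and $\kappa/\sqrt{-Q}$ are rational, and $\wp(\alpha)$ is not constant. In particular, outside a finite subset of $\mathcal C$, Eq.(\ref{HK}) holds and $\Lambda_g(x),\Lambda_g(-x)$ are linearly independent.\\
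(iii) The degrees of $\wp(\alpha)$ on the components add up to
\[
\prod_{j=1}^M(r_j+1)\cdot\Big(\sum_{i=0}^3\frac{l_i(l_i+1)}2+\sum_{j=1}^M\frac{r_j(r_j+2)}6\Big).
\]
\end{thm}
\begin{proof}
Put $E=-k^2$, $\mu_j=r_j/2$ and $\sigma_j=s_j/\wp'(\delta_j)$. By the Frobenius recursion, the condition at $\pm\delta_j$ is a polynomial equation of degree $r_j+1$ in $(k,\sigma_1,\dots,\sigma_M)$. Its top part is the corresponding condition for $f''=(\mu_j(\mu_j+1)y^{-2}+\sigma_jy^{-1}+k^2)f$. Substituting $f=e^{ky}\sum_nf_ny^{n-\mu_j}$ there gives
\[
(n+1)(n-r_j)f_{n+1}=(\sigma_j-2k(n-\mu_j))f_n .
\]
So the top part is a non-zero multiple of $\prod_h(\sigma_j-2hk)$, where $h$ runs over $-\mu_j,-\mu_j+1,\dots,\mu_j$. (This factorization is due to Wang; see \cite{CWW}.) Hence $\sigma_j=O(1+|k|)$ on $\mathcal C$. By the implicit function theorem, for large $k$ the solutions form $\prod_j(r_j+1)$ branches, meromorphic in $1/k$, with $\sigma_j=2h_jk+O(1)$. As $\mathcal C$ is defined by $M$ equations in $\C^{M+1}$, we obtain (i).

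The coefficients of $\Xi$ satisfy a linear system that is polynomial in $(E,s)$ and has a non-zero solution at every point of $\mathcal C$. So it has one over the function field of each component. On a branch at infinity, multiply by a power of $k$ so that $\Xi=\Xi_0(x)+O(1/k)$ with $\Xi_0\not\equiv0$. The top term of Eq.(\ref{prod}) gives $\Xi_0'=0$, and then $-Q=k^2\Xi_0^2(1+O(1/k))$. Thus $Q\not\equiv0$.

Let $\hat{\mathcal C}$ be the compact Riemann surface, possibly disconnected, obtained by adjoining $\sqrt{-Q}$. Near infinity we fix the sign of $k$ by $\sqrt{-Q}/\Xi\sim k$. Then the points of $\hat{\mathcal C}$ at infinity correspond bijectively to the vectors $(h_j)$, and $1/k$ is a local coordinate at each. There we have convergent expansions with elliptic coefficients,
\[
v=kv_0+v_1+O(1/k),\qquad w=k+w_0+w_1/k+\cdots.
\]
The Riccati equation gives $2w_0=v_0$ and $2w_1=v_1-w_0'-w_0^2$. The function $w_0$ has only simple poles, at $\pm\delta_j$, with residues $\pm h_j$. The function $w_1$ has at most double poles. It has no residues, because $\Lambda^2$ is meromorphic and so the integral of $w$ over a small circle does not depend on $k$. The coefficients of its double poles add up to
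\[
A_h=\sum_i\frac{l_i(l_i+1)}2+\sum_j\big(\mu_j(\mu_j+1)-h_j^2\big)>0.
\]
Therefore $\int_{\gamma_i}w_1dx=2\omega_ic-2\eta_iA_h$ for a constant $c$. Since $p_i-\int_{\gamma_i}w\,dx$ is constant, Eq.(\ref{alpha}) yields
\begin{equation}\label{asym}
\xi=k+O(1),\qquad\alpha=\text{const}+A_h/k+O(k^{-2}).
\end{equation}

Over finite $E$, the multipliers $e^{p_i}$ are holomorphic outside a finite set. They are eigenvalues of invertible matrices that depend holomorphically on $(E,s)$, so they extend holomorphically and without zeros. Together with Eq.(\ref{asym}), this shows that $\alpha:\hat{\mathcal C}\to X$ is holomorphic and non-constant on every component, and that $\kappa$ is meromorphic. Changing the sign of $\sqrt{-Q}$ changes the signs of $\alpha$ and $\kappa$. This proves (ii).

The degree in (iii) is the degree of $\alpha$. Apply the residue theorem to $\kappa\,d\alpha=\xi\,d\alpha-\zeta(\alpha)d\alpha$. The second term contributes $-\deg\alpha$. The first has poles only at infinity, with residues $A_h$. Hence $\deg\alpha=\sum_hA_h$. The mean value of $h_j^2$ is $\mu_j(\mu_j+1)/3$, and (iii) follows.
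\end{proof}

For $M=1$, $r_1=1$, the degree is $1$ when $l=0$ and $3$ when $l=(1,0,0,0)$. This agrees with the explicit formulae in \cite[\S4]{Tak1}.

\section{Deformation of the period}\label{sec:tau}

Let $v$ be an elliptic finite-gap potential. By Lemma \ref{lem:T} (i), the $R_n$ span a finite-dimensional space. Let $g$ be the least integer for which $R_{g+1}$ is a combination of $R_0,\dots,R_g$. This relation gives a solution of Eq.(\ref{prod}) of the form
\[
\Xi=\sum_{n=0}^g\tilde R_nE^{g-n},\qquad\tilde R_n\in R_n+\operatorname{span}(R_0,\dots,R_{n-1}).
\]
The $\tilde R_n$ are linearly independent, so $\Xi$ does not vanish identically for any $E$. The polynomial $Q(E)$ is monic of degree $2g+1$.

Let $M_1,M_3\in SL_2(\C)$ be the monodromy matrices along $\gamma_1,\gamma_3$, and let $e^{p_1},e^{p_3}$ be the multipliers of $\Lambda$. Set $I_i(E)=\int_{\gamma_i}\Xi\,dx$, which is a polynomial of degree $g$. By Eq.(\ref{var}),
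\begin{equation}\label{dp}
\frac{\partial p_i}{\partial E}=-\frac{I_i}{2\sqrt{-Q}}.
\end{equation}

\begin{thm}\label{thm:law}
Let $v=\sum_jm_j(m_j+1)\wp(x-x_j(\tau))$ be a family of finite-gap potentials, not necessarily even, with $x_j$ holomorphic on a disc. Then
\begin{equation}\label{law}
dp_1\wedge dp_3=\tfrac12\,d\tau\wedge dE
\end{equation}
wherever $(p_1,p_3)$ is holomorphic. Moreover, for $\tau$ outside a countable set:\\
(a) all zeros of $Q$ are simple;\\
(b) $I_1$ and $I_3$ have no common zero;\\
(c) there is no $E$ at which $M_1$ and $M_3$ are both scalar.
\end{thm}
\begin{proof}
After removing a countable set of $\tau$, we may assume locally that $g$ is constant, that $\Xi$ is holomorphic in $\tau$, and that the zeros of $Q$ are holomorphic in $\tau$ with constant multiplicities. Write $dp_1\wedge dp_3=J\,d\tau\wedge dE$. The pair $(p_1,p_3)$ is determined up to a common sign and additive constants. So $J$ is single-valued and holomorphic where $Q\neq0$.

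At a zero $E_0(\tau)$ of $Q$ we have $\Lambda^2=\Xi$, so both eigenvalues of $M_i$ equal $1$ or both equal $-1$. Put $\rho^2=E-E_0(\tau)$. The multipliers are holomorphic in $(\rho,\tau)$ for $\rho\neq0$, and tend to $\pm1$ as $\rho\to0$. Hence
\[
p_i=p_i^0+a_i(\tau)\rho+O(\rho^2),\qquad p_i^0\in\pi\sqrt{-1}\,\Z,
\]
holomorphically in $(\rho,\tau)$. Since $d\tau\wedge dE=2\rho\,d\tau\wedge d\rho$, we get $J\to(\dot a_1a_3-a_1\dot a_3)/2$ as $\rho\to0$. Thus $J$ is entire in $E$.

For large $E$, Eq.(\ref{Lam}) gives $p_i=2\omega_i\sqrt{-E}\,(1+O(1/E))$, where the last factor is a convergent series in $1/E$, holomorphic in $\tau$. Hence $J=\frac12+O(1/E)$. By Liouville's theorem $J=\frac12$. Eq.(\ref{law}) extends to the removed $\tau$ by continuity.

It follows that $a_i\neq0$ for some $i$. Choose $x_0$ with $\Xi(x_0,E_0)\neq0$. In the basis of solutions normalized at $x_0$, one off-diagonal entry of $M_i$ is
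\[
\Xi(x_0,E)\sinh p_i/\sqrt{-Q}.
\]
This entry is holomorphic in $E$, and $\sinh p_i\sim\pm a_i\rho$. So the zero of $Q$ is simple, and the entry does not vanish at $E_0$. By Eq.(\ref{dp}), $I_i(E_0)\neq0$. This proves (a), and also (b) and (c) at the zeros of $Q$.

Where $Q\neq0$, (b) follows from Eqs.(\ref{dp}, \ref{law}). There the map $(\tau,E)\mapsto(p_1,p_3)$ is locally biholomorphic, so it takes values in $(\pi\sqrt{-1}\,\Z)^2$ at only countably many points. This gives (c).
\end{proof}

\begin{prop}\label{prop:rigid}
Let $v$ be an even elliptic finite-gap potential satisfying (a), (b) and (c). If an even elliptic function $\phi$ lies in $\T_a(v)$ for every $a$, then $\phi$ is constant.
\end{prop}
\begin{proof}
Put $I_i^\phi=\int_{\gamma_i}\phi\,\Xi\,dx$, a polynomial of degree at most $g$. At a zero of $Q$ we have $\Xi=f^2$ for a solution $f$. If $\tilde f$ is a second solution, then $\tilde f/f$ increases by a constant $\beta_i$ along $\gamma_i$, and $(\beta_1,\beta_3)\neq(0,0)$ by (c). The function $\phi f\tilde f=\phi\,\Xi\cdot\tilde f/f$ has no residues. Integrating it around a period parallelogram gives $\beta_1I_3^\phi=\beta_3I_1^\phi$. The same holds for $\phi=1$.

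So $I_1^\phi I_3-I_3^\phi I_1$, which has degree at most $2g$, vanishes at the $2g+1$ distinct zeros of $Q$. It is therefore zero. By (b), $I_i^\phi=cI_i$ for a constant $c$. After subtracting $c$ from $\phi$, we may assume that $I_1^\phi=I_3^\phi=0$.

Let $\mathcal V$ be the space of odd elliptic functions $F$ such that $F'\in\T_a(v)$ for all $a$ and $I_1^{F'}=I_3^{F'}=0$. It is finite-dimensional by Lemma \ref{lem:T}. The coefficient of $E^g$ in $I_i^\phi$ is $\int_{\gamma_i}\phi\,dx$, so $\phi$ has a primitive in $\mathcal V$. For $F\in\mathcal V$, the function $KF$ is even and lies in every $\T_a(v)$, and integration by parts gives $I_i^{KF}=E\,I_i^{F'}=0$. So $KF$ also has a primitive in $\mathcal V$, and $\partial^{-1}K$ acts on $\mathcal V$.

If $\mathcal V\neq0$, an eigenvector is an odd elliptic solution of Eq.(\ref{prod}) for some $E$. Together with the even solution $\Xi$, it gives two independent vectors fixed by the symmetric squares of $M_1$ and $M_3$. A non-scalar element of $SL_2(\C)$ fixes only a line in the symmetric square. This contradicts (c). Hence $\mathcal V=0$ and $\phi=0$.
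\end{proof}

\section{The number of finite-gap potentials}\label{sec:FG}

For $l\in\Z_{\geq0}^4$ and $d\geq1$, let $\mathcal P(l,d)$ be the set of finite-gap potentials of the form (\ref{fg}). By Eq.(\ref{DG}), each value $\wp(\delta_j)$ occurs $m(m+1)/2$ times for some $m$. This is the case $r_j=2m$, $s_j=0$ of Eq.(\ref{pot}). Let $\mathcal P^\circ(l,d)$ be the subset on which the $\wp(\delta_j)$ are distinct, and let $n_d$ be as in Eq.(\ref{nd}).

\begin{thm}\label{thm:count}
(i) For all $l$, $d$ and $\tau$ we have $1\leq\#\mathcal P(l,d)\leq n_d$. For generic $\tau$ we have $\#\mathcal P(l,d)=n_d$.\\
(ii) For each $d$ there is a non-zero polynomial $\Delta_d$ such that, if $\Delta_d(l)\neq0$, then $\#\mathcal P^\circ(l,d)=n_d$ for generic $\tau$.\\
(iii) If $d\geq3$, then $\#\mathcal P^\circ(0,d)<n_d$ for every $\tau$.
\end{thm}

The proof occupies the rest of this section.

\subsection{Complex coupling constants}
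In Eq.(\ref{fg}), replace $l_i(l_i+1)$ by $\nu_i^2-\frac14$, where $(\tau,\nu)$ runs over the connected manifold
\[
B=\{\operatorname{Im}\tau>0\}\times(\C\setminus\Z)^4 .
\]
Put $\Pi(z)=\prod_j(z-\wp(\delta_j))$. Let $Z$ be the set of $(\tau,\nu,\Pi)$, with $\Pi(e_i)\neq0$, for which $v$ is free at every $\delta_j$. If $\nu_i=l_i+\frac12$, then $v$ is also free at the half-periods, by evenness and Eq.(\ref{DG}). So the fibre of $\pi:Z\to B$ over such a point is $\mathcal P(l,d)$.

Near a given point, choose representatives with $\delta_j=\delta_k$ whenever $\wp(\delta_j)=\wp(\delta_k)$. The coefficients of $P=\prod_j(x-\delta_j)$ are then local coordinates equivalent to those of $\Pi$, and Proposition \ref{prop:Z} applies.

\begin{lemma}\label{lem:proper}
The map $\pi$ is proper.
\end{lemma}
\begin{proof}
Otherwise there is a sequence in $Z$ along which $(\tau,\nu)$ converges in $B$ and some $\delta_j$ tend to a half-period $\omega_i$. Pass to a subsequence on which all $\delta_j$ converge. Let $h$ be the largest distance to $\omega_i$ among those that tend to $\omega_i$, and put $x=\omega_i+hy$. Along a further subsequence, $h^2v$ tends to
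\[
u=\frac{\nu_i^2-\frac14}{y^2}+\sum_j\Big(\frac2{(y-y_j)^2}+\frac2{(y+y_j)^2}\Big),\qquad\max_j|y_j|=1.
\]
Not all power sums of the $y_j^2$ vanish. So at infinity $u=(N^2-\frac14)y^{-2}+cy^{-2s-2}+\cdots$ for some $N\in\C$, $s\geq1$ and $c\neq0$.

Consider the half-turn $f(y)\mapsto f(e^{\pi\sqrt{-1}}y)$ on solutions near $|y|=2$. Before the limit, all poles inside this circle other than $0$ are free. So the eigenvalues are $e^{\pi\sqrt{-1}(1/2\pm\nu_i)}$, and the trace is $2\sqrt{-1}\cos\pi\nu_i$ for every $E$. The same trace formula holds for $u$.

With $z=\sqrt E\,y$, the equation for $u$ becomes
\[
-f_{zz}+\big((N^2-\tfrac14)z^{-2}+cE^sz^{-2s-2}+O(E^{s+1})\big)f=f.
\]
Letting $E\to0$ gives $\cos\pi N=\cos\pi\nu_i$, so $N\notin\Z$. At $E=0$ the half-turn thus has distinct eigenvalues, with eigenvectors $\sqrt zJ_{\pm N}(z)$. Integrate Eq.(\ref{var}) along a semicircle, with $\Xi=zJ_NJ_{-N}$. The boundary terms cancel because $\Xi\dot w$ is even. Hence the logarithm of an eigenvalue changes at order $E^s$ by a non-zero multiple of the coefficient of $z^{2s}$ in $J_NJ_{-N}$. By \cite[\S5.4]{Wat} this coefficient is
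\[
\frac{(-1)^s(2s)!}{4^s(s!)^2\,\Gamma(s+1+N)\Gamma(s+1-N)}\neq0.
\]
So the eigenvalues depend on $E$, which is a contradiction.
\end{proof}

The fibres of $\pi$ are compact analytic subsets of $\C^d$, hence finite. By Proposition \ref{prop:Z}, $Z$ has pure dimension $\dim B$. Therefore $\pi$ is a branched covering with some number $D$ of sheets. Every fibre has at most $D$ points, and at least one if $D>0$. A fibre that consists of rigid points has exactly $D$ points. We shall show that $D=n_d$.

\subsection{The harmonic oscillator}

\begin{lemma}\label{lem:herm}
(i) The number of monic polynomials $P$ of degree $d$ for which $u=y^2-2(\log P)''$ is free everywhere is the number of partitions of $d$.\\
(ii) For such $u$, a rational function that vanishes at infinity and lies in $\T_a(u)$ for every $a\in\C$ is zero.
\end{lemma}
\begin{proof}
By Oblomkov's theorem \cite{Obl}, $u$ is free everywhere if and only if $P$ is proportional to a Wronskian $\Wr(H_{k_1},\dots,H_{k_n})$ of Hermite polynomials, with $0<k_1<\dots<k_n$. Its degree is $\sum_i(k_i-i+1)$, so these sequences correspond to the partitions of $d$. Put $\varphi_k=H_ke^{-y^2/2}$, $L_0=-\partial^2+y^2$, $L=-\partial^2+u+2n$ and
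\[
Af=\Wr(\varphi_{k_1},\dots,\varphi_{k_n},f)/\Wr(\varphi_{k_1},\dots,\varphi_{k_n}).
\]
We say that a function has type $\pm$ if it is $e^{\pm y^2/2}$ times a rational function. The Crum operator $A$ \cite{Cru} has rational coefficients and satisfies $LA=AL_0$ and $A^*A=\prod_i(L_0-2k_i-1)$. The kernel of $A^*$ is spanned by quotients of Wronskians of orders $n-1$ and $n$, which have type $+$.

The operator $L_0$ has an eigenfunction of type $-$ exactly at $E=1,3,5,\dots$, and one of type $+$ exactly at $E=-1,-3,\dots$. If $E\neq2k_i+1$ for all $i$, then $A$ and $A^*$ are type-preserving isomorphisms between the eigenspaces of $L_0$ and $L$. Suppose that $L\psi=(2k_i+1)\psi$ with $\psi$ of type $-$. Then $A^*\psi=c\varphi_{k_i}$. Integration along a horizontal line that avoids the poles gives $c\int\varphi_{k_i}^2=\int\psi A\varphi_{k_i}=0$. So $\psi\in\ker A^*$, and $\psi=0$.

Thus no eigenvalue carries both types, and for $-\partial^2+u$ type $-$ occurs exactly at $E=2k+1-2n$ with $k\in\Z_{\geq0}\setminus\{k_1,\dots,k_n\}$. This set determines $n$ and the $k_i$, which proves (i).

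Let $\mathcal V$ be the space of rational functions $F$ with $F(\infty)=0$ and $F'\in\T_a(u)$ for all $a$. It is finite-dimensional by Lemma \ref{lem:T}. A function as in (ii) has no residues, so it has a primitive in $\mathcal V$. For $F\in\mathcal V$ we have $KF=O(1/y)$, because $(y^2\partial+y)y^{-1}=0$. So $KF$ is again a function as in (ii), and $\partial^{-1}K$ acts on $\mathcal V$.

If $\mathcal V\neq0$, an eigenvector $F\sim cy^{-k}$ $(k\geq1)$ solves Eq.(\ref{prod}) for some $E$. The constant (\ref{Q}) is asymptotic to $-c^2y^{2-2k}$, so $k=1$ and $Q=-c^2$. The two functions $w$ in Eq.(\ref{Lam}) are rational, and equal $\pm y+O(1/y)$ by the Riccati equation. They are logarithmic derivatives of meromorphic solutions. These solutions have types $+$ and $-$ and the same eigenvalue, which is impossible. Hence $\mathcal V=0$.
\end{proof}

\subsection{Large coupling constants}
Fix $\tau$ and let $V=\sum_i\theta_i\wp(x+\omega_i)$. We choose $\theta_i\neq0$ so that $V''V'''\neq0$ at all twelve zeros $\pm c_1,\dots,\pm c_6$ of $V'$. A generic $\theta$ near $(1,1,1,1)$ will do. Indeed, at $\theta=(1,1,1,1)$ we have $V=4\wp(2x)$, whose critical points are non-degenerate. Also, for any $c$ that is not a half-period, $V'(c)=V'''(c)=0$ are two independent linear conditions on $\theta$, since $\wp'''=12\wp\wp'$ and the four values $\wp(c+\omega_i)$ are not all equal.

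Put $\nu_i^2-\frac14=\theta_i\e^{-4}$. This gives a point of $B$ for all but countably many $\e$.

\begin{lemma}\label{lem:cluster}
There is a constant $C$ such that, for small $\e$ and every point of the fibre, each $\delta_j$ is within $C|\e|$ of some $\pm c_k$.
\end{lemma}
\begin{proof}
Otherwise, along a sequence $\e\to0$, the distance from some $\delta=\delta_j$ to the points $\pm c_k$ divided by $|\e|$ tends to infinity. Let $\rho$ be the distance from $\delta$ to the zeros and poles of $V'$, and define $h$ by $h^3V'(\delta)=\e^4$. Up to constant factors, $|V'(\delta)|$ is comparable to $\rho$ near a zero and to $\rho^{-3}$ near a pole. Hence $h/\rho\to0$. Moreover $V''/V'=O(1/\rho)$ on $|x-\delta|\leq\rho/2$. So along a subsequence
\[
h^2\big(v(\delta+hy)-\e^{-4}V(\delta)\big)\to u=y+\sum_{j=1}^n\frac2{(y-y_j)^2},\qquad n\geq1,
\]
and $u$ is free everywhere. By Eq.(\ref{DG}), $u^2$ has no residues. But the coefficient of $1/y$ in $u^2$ at infinity is $4n$, a contradiction.
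\end{proof}

Suppose that $d_k$ of the $\delta_j$ lie near $c_k$, after changes of sign. Put $x=c_k+\beta_k\e y$ with $\beta_k^4V''(c_k)=2$. Let $P_k(y)$ be the monic polynomial of degree $d_k$ whose roots are these points. Then
\begin{equation}\label{resc}
\beta_k^2\e^2\big(v-\e^{-4}V(c_k)\big)=-2(\log P_k)''+y^2+\e\,b_ky^3+\sum_{n\geq2}\e^nG_{k,n}(y),
\end{equation}
where $b_k=\beta_k^5V'''(c_k)/6\neq0$. Each $G_{k,n}$ is a polynomial in $y$ of degree at most $n+2$, and the series is holomorphic in $y$, $\e$ and the coefficients of $P_1,\dots,P_6$.

We apply Proposition \ref{prop:Z} with the parameter $\e$, now including $\e=0$. By Lemma \ref{lem:herm} (i), the solutions at $\e=0$, for all $(d_1,\dots,d_6)$ together, correspond to the six-tuples of partitions of total size $d$. There are $n_d$ of them. They are rigid by Lemma \ref{lem:herm} (ii), because a variation of $P_k$ changes the potential by $-2(\dot P_k/P_k)''$. So each extends to a unique holomorphic branch of rigid solutions. By Lemma \ref{lem:cluster} and compactness, there are no other solutions for small $\e$. Hence $D=n_d$.

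\begin{lemma}\label{lem:split}
On each branch, the roots of $P_k$ are simple for small $\e\neq0$.
\end{lemma}
\begin{proof}
We show that the cubic term acts on a cluster of poles as the KdV flow. Write the potential (\ref{resc}) along the branch as $u=\sum_n\e^nu_n$. Each $u_n$ is rational, has poles only at those of $u_0$, and is $O(y^{n+2})$ at infinity. Fix a regular point $y_*$ of $u_0$, and define
\[
X_0=1,\qquad X_1=u',\qquad X_{s+2}=K\int_{y_*}^yX_s\,dy,
\]
where $K$ is formed with $u$. By Lemma \ref{lem:T}, every $X_s$ lies in the spaces $\T_a(u)$, and so does $\partial_\e u$. By induction, the coefficient of $\e^n$ in $X_s$ is rational and $O(y^{s+n})$. For $n=0$ it has exact degree $s$ at infinity.

We claim that, as formal series in $\e$,
\begin{equation}\label{flow}
\partial_\e u=\sum_{n\geq0}\sum_{s\leq n+3}c_{n,s}\e^nX_s,\qquad c_{0,3}\neq0.
\end{equation}
Suppose that the terms of order less than $n$ have been found, and let $\e^n\phi+O(\e^{n+1})$ be the remainder. Then $\phi=O(y^{n+3})$. Taking $\e\to0$ in the contour integrals that define $\T_a$, we see that $\phi\in\T_a(u_0)$ for all $a$. Subtract a combination of the $X_s|_{\e=0}$ with $s\leq n+3$, so that the difference vanishes at infinity. By Lemma \ref{lem:herm} (ii) the difference is zero. This proves Eq.(\ref{flow}), and $c_{0,3}\neq0$ because $b_k\neq0$.

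Let $a$ be a pole of $u_0$. Expand all coefficients in $z=y-a$, and give $z^i\e^n$ the weight $i+3n$. Assume that $u$ has weight $\geq-2$ modulo $\e^{n+1}$, which is true for $n=0$. Then $X_s$ has weight $\geq-s-2$ modulo $\e^{n+1}$. To this order, the right side of Eq.(\ref{flow}) is $c_{0,3}Ku$, which has weight $\geq-5$, plus terms of weight $\geq-4$. Hence $u_{n+1}=O(z^{-5-3n})$. By induction $u$ has weight $\geq-2$, and its part $U$ of weight $-2$ satisfies
\[
\partial_\e U=c_{0,3}\big(-\tfrac14U'''+\tfrac32UU'\big),\qquad3\e\,\partial_\e U=-2U-zU'.
\]
Let $a+z_j(\e)$ be the roots of $P_k$ near $a$. For $i\geq0$ the coefficient of $z^{-i-2}$ in $u$ is $2(i+1)\sum_jz_j^i$, so $\sum_jz_j^i=O(\e^{i/3})$. Thus the $z_j/\e^{1/3}$ converge, as an unordered set, to points $\zeta_j$, and $U|_{\e=1}=\sum_j2(z-\zeta_j)^{-2}$. This function satisfies the ordinary differential equation obtained by eliminating $\partial_\e U$. At a pole $\mu(z-\zeta)^{-2}$, the terms of order five give $6\mu=3\mu^2$. So $\mu=2$, and the $\zeta_j$ are distinct.
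\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}
For each pattern of coincidences among the $\delta_j$, the conditions (\ref{DG}) are rational equations in $t$, $\nu$ and $(\wp(\delta_j)-e_1)/(e_2-e_1)$. Hence the number of points in a fibre of $\pi$ is a constructible function of $(t,\nu)$. So is the number of those points for which the $\wp(\delta_j)$ are distinct.

(i) The inequalities follow from $D=n_d$. Fix $\nu_i=l_i+\frac12$. The part of $Z$ over this $\nu$ is an analytic set that is finite over the upper half-plane. Outside countably many $\tau$, it is covered by countably many families as in Theorem \ref{thm:law}. So for $\tau$ outside a countable set, every $v\in\mathcal P(l,d)$ satisfies (a), (b) and (c).

We claim that such a $v$ is rigid. A non-zero variation of $\Pi$ changes $v$ by
\[
\phi=-2\frac{d^2}{dx^2}\Big(\frac{\dot\Pi(\wp(x))}{\Pi(\wp(x))}\Big),
\]
which is a non-constant even elliptic function. It is holomorphic and even about each half-period, so it lies in $\T_{\omega_i}(v)$ by Eq.(\ref{DG}). If it also lay in $\T_{\delta_j}(v)$ for all $j$, then by evenness it would lie in every $\T_a(v)$, contrary to Proposition \ref{prop:rigid}. This proves the claim. Hence $\#\mathcal P(l,d)=n_d$ for uncountably many $t$, and by constructibility for all but finitely many.

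(ii) By Lemma \ref{lem:split}, some fibre consists of $n_d$ rigid points with distinct $\wp(\delta_j)$. The same is then true on an open subset of $B$. By constructibility, there are $n_d$ points with distinct $\wp(\delta_j)$ outside a hypersurface $F(t,\nu)=0$. Put $\nu_i=l_i+\frac12$, and take for $\Delta_d(l)$ any non-zero coefficient of $F$ as a polynomial in $t$.

(iii) Write $d=3+l'+2d'$ with $l'\in\{0,1\}$ and $d'\geq0$. Apply (i) to the lattice $\frac12\Z+\tau\Z$, or use Eq.(\ref{DG}) directly if $d'=0$. We obtain an even finite-gap potential with indices $0,2,l',0$ at the half-periods $0,\frac14,\frac14+\frac\tau2,\frac\tau2$, and with $d'$ further pairs of poles. Regard it as a function on $X$. It is regular at the half-periods of $X$, and up to an additive constant it belongs to $\mathcal P(0,d)$. It has index $2$ at $\pm\frac14$, so it is not in $\mathcal P^\circ(0,d)$. Since $\#\mathcal P(0,d)\leq n_d$, the assertion follows. \qed

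\section{Concluding remarks}\label{sec:rmk}

For $d\leq2$, Eq.(\ref{DG}) forbids repeated poles, and Theorem \ref{thm:count} recovers Treibich's numbers $6$ and $27$. For larger $d$, part (i) proves his conjecture when poles may coalesce, while parts (ii) and (iii) disprove it for distinct poles. The simplest potential responsible for this is $6\wp(x-\frac14)+6\wp(x+\frac14)$.

The proof gives a little more. For every $\tau$, the points of $\mathcal P(l,d)$ number exactly $n_d$ when each is counted with the local degree of $\pi$. For generic complex $l_i$ and $\tau$, Eq.(\ref{locus}) has exactly $n_d$ solutions, up to signs, periods and permutations. These are the equilibria of the $BC_d$ Inozemtsev model.

We have not determined $\#\mathcal P^\circ(l,d)$ when $\Delta_d(l)=0$. In all the examples that we know, a pole $\delta$ of index at least two that persists as $\tau$ varies is a centre of symmetry of the potential, so that $2\delta$ is a period. We leave it as a problem to decide whether this is always so.

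\end{document}
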